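\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cA}{\EuScript A}
\newcommand{\cC}{\EuScript C}
\newcommand{\cE}{\EuScript E}
\newcommand{\cM}{\EuScript M}
\newcommand{\cN}{\EuScript N}
\newcommand{\cS}{\EuScript S}
\newcommand{\cP}{\mathcal P}
\newcommand{\Gr}{{\EuScript G}rpd}
\newcommand{\sSet}{s{\EuScript S}et}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tens}{\otimes}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
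\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{A Homotopy Theory for Stacks with General Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hollander constructed Quillen equivalent model structures on presheaves and on sheaves of groupoids whose fibrant objects are the stacks. We extend this theorem, on every small site, to coefficients in any combinatorial model category whose weak equivalences are closed under filtered colimits. No properness or exactness is assumed. We prove that this hypothesis is necessary for sheafification to be a weak equivalence, and we find the weaker condition that is necessary and sufficient for the model structure on presheaves alone. We also show that the descent conditions which can be imposed with all such coefficients are exactly the left exact ones, and that the theorem is false for sheaves of topological spaces.
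\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine which model categories can take the place of groupoids in Hollander's homotopy theory for stacks \cite{Hol}. Hollander showed that the classical descent conditions amount to a sheaf condition in which the limit is replaced by a homotopy limit. Her main theorem \cite[Theorem 1.4]{Hol} provides Quillen equivalent simplicial model structures on categories fibered in groupoids, on presheaves of groupoids and on sheaves of groupoids. In each of them the fibrant objects are the stacks, and the comparison functors preserve stacks.

The homotopy sheaf condition makes sense for objects of any model category. Let $\cC$ be a small site and $\cM$ a combinatorial model category. Write $P(\cC,\cM)$ for the category of presheaves with values in $\cM$, and $Sh(\cC,\cM)$ for the full subcategory of sheaves in the ordinary, strict sense.

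\begin{defn}\label{def-stack}
A presheaf $F\in P(\cC,\cM)$ is a {\bf stack} if each $F(X)$ is fibrant and
$$F(X)\longrightarrow \holim_{(Y\to X)\in R}F(Y)$$
is a weak equivalence for each covering sieve $R$ of each $X\in \cC$. A map is a {\bf local equivalence} if it induces a weak equivalence on derived mapping spaces into every stack.
\end{defn}

The mapping spaces here are those of the projective model structure, whose weak equivalences and fibrations are objectwise. If the topology is given by covers $\{U_i\to X\}$ admitting fiber products, the descent condition is equivalent to the condition $F(X)\simeq\holim F(U_\bullet)$ of \cite[Definition 1.3]{Hol}. This follows from \cite[Appendix A]{DHI}.

There are two obstacles to extending Hollander's theorem. The existence theorems for Bousfield localizations require left properness, which fails for such basic coefficients as simplicial associative rings \cite{Re} and dg categories over $\Z$ \cite{Hs}. Also, sheafification is built from strict limits, and these need not have any homotopical meaning. We show that both problems are controlled by filtered colimits.

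\begin{defn}
A combinatorial model category is {\bf finitary} if its weak equivalences are closed under filtered colimits. It is {\bf weakly finitary} if the colimit of every continuous well-ordered chain of cofibrations is a homotopy colimit.
\end{defn}

\begin{thm}\label{main}
Let $\cC$ be a small site and $\cM$ a finitary model category. There are combinatorial model structures $P(\cC,\cM)_L$ and $Sh(\cC,\cM)_L$ whose weak equivalences are the local equivalences and whose fibrant objects are the stacks. The cofibrations of the first are the projective cofibrations. The adjoint pair
$$\sh: P(\cC,\cM)_L\rightleftarrows Sh(\cC,\cM)_L: i$$
is a Quillen equivalence, and $F\to \sh F$ is a weak equivalence for every presheaf $F$. Both model structures are simplicial if $\cM$ is.

The same statements hold if stacks are defined by descent for all hypercovers.
\end{thm}

For $\cM=\Gr$ these are the model categories of \cite{Hol}. Categories fibered in groupoids have no analogue for a general $\cM$. Their role as the least strict model is played by presheaves with values in the $\infty$-category $\cM_\infty$ underlying $\cM$, and both model categories present the $\infty$-category of $\cM_\infty$-valued sheaves.

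\begin{cor}\label{strict}
If $\cM$ is finitary, every stack admits an objectwise weak equivalence to a stack which is also a sheaf.
\end{cor}

A combinatorial model category is finitary as soon as it has generating cofibrations between finitely presentable objects. So the theorem applies to categories, $2$-categories, strict $\omega$-categories, quasi-categories, simplicial categories, unbounded chain complexes, simplicial algebras for any Lawvere theory, and dg algebras and dg categories over any commutative ring. By \cite{Du}, every combinatorial model category is Quillen equivalent to a finitary one.

One would like to have no hypothesis on $\cM$ at all. The next theorem says exactly what is needed. We say that $P(\cC,\cM)_L$ \emph{exists} if the projective cofibrations and the local equivalences form a model structure. Its fibrant objects are then the stacks (Lemma \ref{fibrant}).

\begin{thm}\label{converse}
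Let $\cM$ be a combinatorial model category.
\begin{enumerate}
\item $P(\cC,\cM)_L$ exists for every small site if and only if $\cM$ is weakly finitary.
\item The conclusion of Theorem \ref{main} holds for every small site if and only if $\cM$ is finitary.
\end{enumerate}
\end{thm}

Finitary model categories and left proper combinatorial model categories are weakly finitary, but some combinatorial model categories are not (Example \ref{poset}). The converse in (2) uses the assertion that $F\to\sh F$ is always a weak equivalence. If one asks only for a Quillen equivalence, the theorem still fails for a very familiar choice of coefficients.

\begin{thm}\label{top}
There is a stack of groupoids on a countable Hausdorff space $X$ whose presheaf of classifying spaces is not objectwise weakly equivalent to any sheaf of topological spaces. The same holds for sheaves with values in any full subcategory of topological spaces containing $[0,1]$.

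In particular, let $\cM$ be the left proper combinatorial model category of $\Delta$-generated spaces. Then no model structure on $Sh(X,\cM)$ makes $(\sh,i)$ a Quillen equivalence with $P(X,\cM)_L$.
\end{thm}

We can also vary the descent condition. Any set $\tau$ of maps of simplicial presheaves defines $\tau$-stacks and $\tau$-equivalences with coefficients in $\cM$, and one can ask whether the corresponding model structure $P(\cC,\cM)_\tau$ exists. Call $\tau$ \emph{left exact} if localization of simplicial presheaves at $\tau$ preserves finite homotopy limits. Covers and hypercovers both give left exact conditions.

\begin{thm}\label{lex}
For a set $\tau$ of maps of simplicial presheaves on a small category $\cC$, the following are equivalent:
\begin{enumerate}
\item $\tau$ is left exact,
\item $P(\cC,\cM)_\tau$ exists for every weakly finitary $\cM$,
\item $P(\cC,\cM)_\tau$ exists for every finitary $\cM$.
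\end{enumerate}
\end{thm}

One clause of Hollander's theorem is missing from Theorem \ref{main}, namely that $\sh$ takes stacks to stacks. This clause is special to dimension one, whatever model is chosen. In higher dimensions Corollary \ref{strict} takes its place.

\begin{thm}\label{dimone}
For a presentable $\infty$-category $\cN$ the following are equivalent:
\begin{enumerate}
\item $\cN$ is presented by a combinatorial model category $\cM$ such that, on every small site, $\sh$ takes $\cM$-valued stacks to stacks,
\item all mapping spaces of $\cN$ are $1$-types.
\end{enumerate}
In this case $\cM$ can be chosen finitary.
\end{thm}

\subsection{Relation to other work}

Local homotopy theories have been constructed for many particular coefficients. For simplicial sets see \cite{Ja,Bl,DHI}; in that case sheafification is shown to be an equivalence for descent along covers in \cite[Appendix A]{DHI}. Categories are treated in \cite{JT1,St}, quasi-categories in \cite{Me}, and chain complexes in \cite{CG}.

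For general left proper $\cM$, the model structure on presheaves is an instance of Smith's localization theorem, see \cite{Ba}. Without left properness, Batanin and White \cite{BW} construct Bousfield localizations as semi-model structures, provided the generating cofibrations have cofibrant domains. They also recall an example of Voevodsky in which no model structure exists. Theorems \ref{converse}(1) and \ref{lex} decide when localization at descent conditions gives a full model structure.

The closest general results on strict sheaves are those of Crans \cite{Cr} and Beke \cite{Be1,Be2}. Beke treats structures defined by finite limits, with a model structure that is given by geometric axioms or is transferred from one that is. His model structures are functorial in the topos, a question we do not address. Their weak equivalences are of stalkwise type, and their fibrant objects are not described by descent. Ayoub \cite[Section 4.4]{Ay} treats a class of stable, left proper coefficients. Rodr\'{\i}guez Gonz\'alez and Roig \cite{RGR} use Godement resolutions, rather than model structures, on sites with enough points. Theorem \ref{main} applies to covers as well as hypercovers. It assumes neither properness, stability nor local finite presentability of $\cM$, and nothing about $\cC$.

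We use two ideas from elsewhere. The description of the plus construction by Kan extensions in Section 3.2 is adapted from \cite[Section 6.2.2]{HTT}. What we add is that the argument applies to an arbitrary diagram indexed by covering sieves, and hence to one made of strict limits. The construction of a model structure from a set of maps which detects only the fibrant objects follows Simpson's method of pseudo-generating sets \cite{Si}. The new ingredient there is Proposition \ref{pushout}, which replaces left properness.

\subsection{Contents}

Section 2 discusses the two finiteness conditions. In Section 3 we set up stacks for a general descent condition and prove that sheafification is a local equivalence. In Section 4 we construct the model structures, prove Theorem \ref{main}, and compare local equivalences with stalkwise equivalences. Section 5 contains the converses and counterexamples. Appendix A proves the statement about pushouts used in Section 4.

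\subsection{Notation and Assumptions}

Throughout, $\cM$ is a combinatorial model category and $\gamma:\cM\to\cM_\infty$ is its $\infty$-categorical localization at the weak equivalences. We write $\cS$ for the $\infty$-category of spaces. For a presentable $\infty$-category $\cN$ we put $\cP(\cC,\cN)=\Fun(\cC^{\op},\cN)$, and $\cP(\cC)=\cP(\cC,\cS)$. An object of $\cC$ is identified with the presheaf it represents. We use the following standard facts.

\begin{itemize}
\item[(F1)] $\cM_\infty$ is presentable, and $f$ is a weak equivalence if and only if $\gamma f$ is an equivalence. For a small category $I$, the localization of $\cM^I$ at the objectwise weak equivalences is $\Fun(I,\cM_\infty)$. Homotopy limits and colimits become limits and colimits in $\cM_\infty$ \cite[1.3.4.22--25]{HA}.
\item[(F2)] A Quillen pair induces an adjunction of $\infty$-categories \cite{MG}. For cofibrant $m\in\cM$ there is a Quillen pair $\Phi_m:\sSet\rightleftarrows\cM:\Psi_m$ inducing $K\mapsto K\tens m$ and $\Map(m,-)$. Dually, for fibrant $Z$ there is a right Quillen functor $\sSet^{\op}\to\cM$, $K\mapsto Z^K$, inducing the cotensor \cite[Section 5.4]{Ho}.
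\item[(F3)] A cofibration with the left lifting property for all fibrations between fibrant objects is a weak equivalence \cite[Lemma 7.14]{JT2}.
\item[(F4)] (Smith) Let $I$ be a set and $W$ a class of maps in a locally presentable category. Suppose that $W$ satisfies two-out-of-three, is closed under retracts, contains the $I$-injective maps, and is accessible and accessibly embedded in the arrow category. Suppose that the $I$-cofibrations in $W$ are closed under pushout and transfinite composition. Then $I$ and $W$ are the generating cofibrations and the weak equivalences of a combinatorial model structure \cite[Theorem 1.7]{Be1}, \cite[Proposition 2.2]{Ba}.
\item[(F5)] Let $U$ be a functor from a locally presentable category to a combinatorial model category with generating trivial cofibrations $J$, and let $\Phi$ be left adjoint to $U$. If $U$ takes relative $\Phi J$-cell complexes to weak equivalences, there is a combinatorial model structure whose weak equivalences and fibrations are created by $U$ \cite[Theorem 11.3.2]{Hi}.
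\end{itemize}

\section{Filtered Homotopy Colimits}

By (F1), $\cM$ is weakly finitary when $\gamma$ preserves colimits of continuous chains of cofibrations. The first object of the chain is not required to be cofibrant. Part (2) of the next lemma is well known, see \cite{Du,RR}.

\begin{lemma}\label{finitary}
\begin{enumerate}
\item If $\cM$ is finitary then $\gamma$ preserves filtered colimits. In particular $\cM$ is weakly finitary.
\item If $\cM$ has generating cofibrations between $\kappa$-presentable objects, then weak equivalences are closed under $\kappa$-filtered colimits and $\gamma$ preserves these colimits.
\item If $\cM$ is left proper then it is weakly finitary.
\end{enumerate}
\end{lemma}

\begin{proof}
For a diagram $F$, let $Q\to F$ be a projectively cofibrant replacement. Then $\gamma$ preserves the colimit of $F$ exactly when $\colim Q\to\colim F$ is a weak equivalence. This gives (1).

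For (2), factor an objectwise weak equivalence of $\kappa$-filtered diagrams as a projective trivial cofibration followed by an objectwise trivial fibration. The colimit of the first map is a trivial cofibration. The colimit of the second still has the right lifting property for the generating cofibrations.

For (3), let $F$ be a continuous chain of cofibrations and put $F'=F_0\amalg_{Q_0}Q$. By left properness, $Q\to F'$ and $\colim Q\to\colim F'$ are weak equivalences. Hence $F'\to F$ is a weak equivalence between projectively cofibrant diagrams in $F_0/\cM$, and so it induces a weak equivalence on colimits.
\end{proof}

The following example is in the spirit of R.~Barton's use of posets to give examples of Bousfield localizations that do not exist.

\begin{example}\label{poset}
Let $\cM$ be the complete lattice $\{0<1<\dots<\omega\}\times\{0<1\}$. The weak equivalences are the identities and the maps $(n,0)\to(n,1)$ with $n<\omega$. Every map is a fibration. The cofibrations are all maps except the $(m,0)\to(n,1)$ with $m\le n<\omega$. An excepted map factors through $(n,0)$ as a cofibration followed by a weak equivalence, and the other axioms are immediate. So $\cM$ is a combinatorial model category.

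The chains of cofibrations $(n,0)_{n<\omega}$ and $(n,1)_{n<\omega}$ are weakly equivalent, but their colimits are not. Thus $\cM$ is not weakly finitary.
\end{example}

\section{Stacks}

\subsection{Descent Conditions}

Let $\tau$ be a set of maps of simplicial presheaves on $\cC$, regarded as maps in $\cP(\cC)$, and let $\cN$ be a presentable $\infty$-category. For $K\in\cP(\cC)$ and $n\in \cN$, let $K\tens n$ be the presheaf $X\mapsto K(X)\tens n$. For $G\in\cP(\cC,\cN)$ we have
$$\Map(K\tens n,G)\simeq\Map(K,\Map(n,G)).$$
Call $G$ \emph{$\tau$-local} if the presheaf of spaces $\Map(n,G)$ is local with respect to $\tau$ for all $n$. It is enough to let $n$ run over a set which generates $\cN$ under colimits. So the $\tau$-local objects form an accessible localization of $\cP(\cC,\cN)$ \cite[5.5.4.15]{HTT}. We write $L_\tau$ for the localization functor and call the maps it inverts \emph{$\tau$-equivalences}.

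The $\tau$-equivalences are closed under pushouts and under colimits in the arrow category. If $u$ is a $\tau$-equivalence in $\cP(\cC)$, the displayed formula shows that $u\tens n$ is one in $\cP(\cC,\cN)$. By \cite[6.2.1.1]{HTT}, $\tau$ is left exact if and only if the $\tau$-equivalences of $\cP(\cC)$ are stable under base change.

\begin{defn}
A presheaf $F\in P(\cC,\cM)$ is a {\bf $\tau$-stack} if it is objectwise fibrant and $\gamma F$ is $\tau$-local. A map $f$ in $P(\cC,\cM)$ is a {\bf $\tau$-equivalence} if $\gamma f$ is one.
\end{defn}

A $\tau$-equivalence between $\tau$-stacks is an objectwise weak equivalence.

\begin{example}\label{examples}
Let $\cC$ be a site. The set of covering sieves $R\to X$ is left exact \cite[6.2.2.7]{HTT}, and it gives the stacks and local equivalences of Definition \ref{def-stack}.

By \cite{DHI} there is also a set $\tau$ of hypercovers such that the $\tau$-local simplicial presheaves are those with descent for all hypercovers, and the $\tau$-equivalences in $\cP(\cC)$ are Jardine's local weak equivalences. This $\tau$ is left exact \cite[Section 6.5.2]{HTT}, and covering sieves are $\tau$-equivalences.
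\end{example}

\subsection{Sheafification}

Let $\cC$ be a site. Let $\Cov$ be the category of pairs $(X,R)$ with $R$ a covering sieve of $X$. A morphism $(Y,R')\to(X,R)$ is a map $f:Y\to X$ with $R'\subset f^*R$. The projection $\rho:\Cov\to\cC$ is a Grothendieck fibration, with cartesian maps $(Y,f^*R)\to(X,R)$. It has a fully faithful section $s$, given by the maximal sieves.

The left Kan extension of a presheaf along $\rho$ is therefore computed on the fibers. A map $sY\to(X,R)$ is the same as a map $Y\to X$ in $R$. So the left Kan extension along $\rho$ and the right Kan extension along $s$ are
$$(\rho_!H)(X)=\colim_{R}H(X,R),\qquad (s_*F)(X,R)=F(R):=\lim_{(Y\to X)\in R}F(Y).$$
The colimit is filtered, since covering sieves are closed under finite intersections.

\begin{lemma}\label{plus}
Let $\cN$ be a presentable $\infty$-category and $H:\Cov^{\op}\to\cN$ any functor. Then $s^*H\to s^*\rho^*\rho_!H=\rho_!H$ is a local equivalence.
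\end{lemma}

\begin{proof}
Let $G\in\cP(\cC,\cN)$ be local. This says precisely that $\rho^*G$ is the right Kan extension of $s^*\rho^*G=G$ along $s$. Hence the restriction map
$$\Map(\rho_!H,G)\simeq\Map(H,\rho^*G)\longrightarrow\Map(s^*H,G)$$
is an equivalence.
\end{proof}

\begin{thm}\label{sheafify}
The inclusion $i:Sh(\cC,\cM)\to P(\cC,\cM)$ has a left adjoint $\sh$, and $Sh(\cC,\cM)$ is locally presentable. If $\cM$ is finitary, then $F\to\sh F$ is a local equivalence for every $F$.
\end{thm}

\begin{proof}
Put $F^+=\rho_!s_*F$, formed with the strict limits and colimits of $\cM$, and let $\eta:F=s^*s_*F\to F^+$ be the natural map. Choose a regular cardinal $\kappa$ such that $\cM$ is locally $\kappa$-presentable and $\cC$ has fewer than $\kappa$ morphisms. Define a continuous chain by $F_0=F$ and $F_{\alpha+1}=F_\alpha^+$.

We claim that $F_\kappa$ is a sheaf. For a covering sieve $R$ of $X$ there are maps
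$$F_\alpha(X)\to F_\alpha(R)\to F_{\alpha+1}(X)\to F_{\alpha+1}(R).$$
Both composites of two consecutive maps are induced by $\eta$. For the second this holds because $f^*R$ is maximal when $f\in R$. If $A\in\cM$ is $\kappa$-presentable, it follows that
$$\colim_{\alpha<\kappa}\Hom(A,F_\alpha(X))\longrightarrow\colim_{\alpha<\kappa}\Hom(A,F_\alpha(R))$$
is bijective. Since the limit over $R$ is $\kappa$-small, this is the map $\Hom(A,F_\kappa(X))\to\Hom(A,F_\kappa(R))$. Such objects $A$ detect isomorphisms, so the claim follows.

Apply Lemma \ref{plus} with $\cN$ the ordinary category $\cM$. It shows that $\eta$, and hence $F\to F_\kappa$, induces a bijection on maps into any sheaf. So $\sh F=F_\kappa$ defines the left adjoint. Sheaves are closed under $\kappa$-filtered colimits, so they form a locally presentable category.

Now suppose $\cM$ is finitary, and apply Lemma \ref{plus} with $\cN=\cM_\infty$ and $H=\gamma\circ s_*F$. We have $s^*H=\gamma F$. We also have $\rho_!H\simeq\gamma F^+$, because $\gamma$ preserves filtered colimits. Thus $\eta$ is a local equivalence for every $F$. As $\gamma$ preserves the colimits at limit ordinals too, $F\to F_\kappa$ is a local equivalence.
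\end{proof}

\section{Model Structures}

We write $P(\cC,\cM)_\tau$ for the model structure, if there is one, whose cofibrations are the projective cofibrations and whose weak equivalences are the $\tau$-equivalences. We first identify its fibrant objects, then prove that it exists, and then transfer it to sheaves.

\subsection{Fibrant Objects}

In this subsection $\tau$ and $\cM$ are arbitrary. Functors between coefficient categories are applied to presheaves objectwise.

\begin{lemma}\label{J}
There is a set $J$ of projective cofibrations in $P(\cC,\cM)$, all of them $\tau$-equivalences, with the following properties.
\begin{enumerate}
\item $G\to *$ has the right lifting property for $J$ if and only if $G$ is a $\tau$-stack.
\item Each map in $J$ is either a projective trivial cofibration or of the form $\Phi(v)$, where $\Phi:\sSet\to\cM$ is left Quillen and $v$ is a monomorphism of simplicial presheaves which is a $\tau$-equivalence.
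\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that each $u:K\to L$ in $\tau$ is a projective cofibration between projectively cofibrant objects. The maps
$$u_k:K\times\Delta^k\cup_{K\times\partial\Delta^k}L\times\partial\Delta^k\longrightarrow L\times\Delta^k,\qquad k\geq 0,$$
are projective cofibrations, hence monomorphisms, and they are $\tau$-equivalences. Let $m$ run over a set of cofibrant objects generating $\cM_\infty$ under colimits. Let $J$ consist of a set of generating projective trivial cofibrations together with all the $\Phi_m(u_k)$. The latter are projective cofibrations, and they are $\tau$-equivalences because $\gamma\Phi_m(u_k)\simeq u_k\tens m$.

An object $G$ has the lifting property exactly when it is objectwise fibrant and each of the Kan fibrations $\Map(L,\Psi_mG)\to\Map(K,\Psi_mG)$ is trivial. By (F2), this says that $G$ is a $\tau$-stack.
\end{proof}

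\begin{lemma}\label{fibrant}
Suppose $P(\cC,\cM)_\tau$ exists. Its fibrant objects are the $\tau$-stacks, and a map between $\tau$-stacks is a fibration if and only if it is an objectwise fibration. If $\cM$ is simplicial, so is $P(\cC,\cM)_\tau$.
\end{lemma}

\begin{proof}
Fibrations have the right lifting property for $J$. So they are objectwise fibrations, and fibrant objects are $\tau$-stacks.

Let $p:G\to H$ be an objectwise fibration between $\tau$-stacks. Factor it in $P(\cC,\cM)_\tau$ as a trivial cofibration $j:G\to Z$ followed by a fibration $q$. By Lemma \ref{J}(1), $Z$ is a $\tau$-stack. So $j$ is a projective trivial cofibration and lifts against $p$. Thus $p$ is a retract of $q$, and is a fibration. Taking $H=*$ shows that $\tau$-stacks are fibrant.

If $\cM$ is simplicial, so is the projective structure. Let $j$ be a trivial cofibration of $P(\cC,\cM)_\tau$ and $A\subset B$ simplicial sets. For $p$ as above, $G^B\to G^A\times_{H^A}H^B$ is an objectwise fibration. Its source and target are homotopy limits of $\tau$-stacks, hence $\tau$-stacks, so $j$ lifts against it. By adjunction and (F3), the pushout product of $j$ with $A\to B$ is a trivial cofibration.
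\end{proof}

\subsection{The Local Model Structure on Presheaves}

\begin{thm}\label{presheaves}
If $\tau$ is left exact and $\cM$ is weakly finitary, then $P(\cC,\cM)_\tau$ exists and is combinatorial.
\end{thm}

\begin{proof}
We apply (F4) to the generating projective cofibrations and the class $W$ of $\tau$-equivalences. This class satisfies two-out-of-three, is closed under retracts, and contains the objectwise trivial fibrations. By Lemma \ref{finitary}(2), the functor $L_\tau\gamma$ is accessible. As $W$ is the preimage of the equivalences under this functor, it is accessible and accessibly embedded \cite[5.4.6.6]{HTT}.

Projective cofibrations are objectwise cofibrations, so $\gamma$ preserves their transfinite compositions. Hence the cofibrations in $W$ are closed under transfinite composition.

It remains to treat pushouts. Call a map \emph{universal} if all its pushouts lie in $W$. Projective trivial cofibrations are universal, and composites of universal maps are universal. If $g$ and $gf$ are universal then so is $f$, by two-out-of-three. By Lemma \ref{J}(2) and Proposition \ref{pushout}, the maps in $J$ are universal. By the previous paragraph, so are all relative $J$-cell complexes.

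Let $f:A\to B$ be a cofibration in $W$. By the small object argument, choose relative $J$-cell complexes
$$A\to A',\qquad A'\amalg_AB\to B'$$
with $A'$ and $B'$ both $\tau$-stacks. The map $g:B\to B'$ is a relative $J$-cell complex, so it is universal. The map $A'\to B'$ is a cofibration, and it lies in $W$ by two-out-of-three. Being a map between $\tau$-stacks, it is a projective trivial cofibration. So $gf$, which equals the composite $A\to A'\to B'$, is universal. Therefore $f$ is universal.
\end{proof}

\subsection{The Local Model Structure on Sheaves}

\begin{thm}\label{sheaves}
Let $\cC$ be a site and $\cM$ finitary. Let $\tau$ be left exact, and suppose that covering sieves are $\tau$-equivalences. There is a combinatorial model structure $Sh(\cC,\cM)_\tau$ whose weak equivalences and fibrations are those of $P(\cC,\cM)_\tau$. The pair $(\sh,i)$ is a Quillen equivalence, and its unit is a weak equivalence at every presheaf. If $\cM$ is simplicial, so is $Sh(\cC,\cM)_\tau$.
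\end{thm}

\begin{proof}
Every $\tau$-local object is local for the covering sieves. So by Theorem \ref{sheafify} the unit is always a $\tau$-equivalence.

We verify (F5). Let $A\to B$ be a trivial cofibration of $P(\cC,\cM)_\tau$. A pushout of $\sh A\to\sh B$ in sheaves has the form
$$G\to G\amalg_AB\to\sh(G\amalg_AB),$$
and both maps are $\tau$-equivalences. The colimit of a chain of sheaves is the sheafification of its colimit as presheaves, and $\gamma$ preserves the latter colimit. By transfinite induction, the relative cell complexes in question are $\tau$-equivalences. So the model structure exists.

Since the unit is a weak equivalence, a map $\sh F\to G$ is a weak equivalence if and only if its adjoint $F\to iG$ is. Hence $(\sh,i)$ is a Quillen equivalence.

If $\cM$ is simplicial, sheaves are closed under cotensors, and $\sh(F\tens K)$ provides tensors. The compatibility axiom, stated in terms of cotensors and fibrations, is inherited from presheaves.
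\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{strict}]
The theorem follows from Lemma \ref{fibrant} and Theorems \ref{presheaves} and \ref{sheaves}, applied to the two sets of Example \ref{examples}. For the corollary, let $F$ be a stack and $\sh F\to G$ a fibrant replacement in $Sh(\cC,\cM)_L$. Then $F\to G$ is a local equivalence between stacks, so it is an objectwise weak equivalence.
\end{proof}

\subsection{Characterization of Local Equivalences}

For a point $p$ of the topos of $\cC$, the stalk $p^*F\in\cM$ is the usual filtered colimit of the values of $F$ over the neighborhoods of $p$. The next result extends the stalkwise criterion \cite[Corollary 1.7]{Hol}.

\begin{prop}
Let $\cM$ be finitary with $\cM_\infty$ compactly generated, and let $\tau$ be as in Theorem \ref{sheaves}.
\begin{enumerate}
\item A map $f$ is a $\tau$-equivalence if and only if $\Map(n,\gamma f)$ is a $\tau$-equivalence in $\cP(\cC)$ for every compact $n\in\cM_\infty$.
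\item If $\cM$ is right proper, so are $P(\cC,\cM)_\tau$ and $Sh(\cC,\cM)_\tau$.
\item If $\tau$ is descent for hypercovers and there are enough points, the $\tau$-equivalences are the stalkwise weak equivalences.
\end{enumerate}
\end{prop}

\begin{proof}
Sending $G$ to $n\mapsto\Map(n,G)$ identifies $\cP(\cC,\cM_\infty)$ with the left exact functors from the opposite of the category of compact objects to $\cP(\cC)$. The local objects are the functors with $\tau$-local values. Since localization on $\cP(\cC)$ is left exact, $L_\tau$ is given by composition with it. This proves (1).

It also shows that $L_\tau$ is left exact on $\cP(\cC,\cM_\infty)$. If $\cM$ is right proper, pullbacks along objectwise fibrations are homotopy pullbacks, and (2) follows.

Both $\gamma$ and $\Map(n,-)$ commute with stalks, and compact objects detect equivalences. So (1) reduces (3) to the case of simplicial presheaves \cite{Ja}.
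\end{proof}

\section{Necessity of the Hypotheses}

\subsection{The Coefficients}

For a limit ordinal $\lambda$, let $\cC=\lambda^{\op}$, with every nonempty sieve covering. This site has finite limits. A presheaf is a chain $F_0\to F_1\to\cdots$, not necessarily continuous. Each covering sieve is generated by one map, so the sheaves are the chains of isomorphisms. Likewise the local objects of $\cP(\cC,\cM_\infty)$ are the chains of equivalences. Hence $\sh F$ is constant with value $\colim F$, and $F\to G$ is a local equivalence exactly when $\colim\gamma F\to\colim\gamma G$ is an equivalence.

\begin{proof}[Proof of Theorem \ref{converse}]
Sufficiency was proved in Section 4. For necessity we use only the sites $\lambda^{\op}$.

(1) Let $F$ be a continuous chain of cofibrations indexed by $\lambda$. Choose a trivial cofibration $F\to G$ in $P(\cC,\cM)_L$ with $G$ a stack. The map $\colim F\to\colim G$ is a cofibration. By Lemma \ref{fibrant}, a fibration between fibrant objects of $\cM$ gives a fibration of constant presheaves. By adjunction and (F3), $\colim F\to\colim G$ is therefore a weak equivalence. Also $\colim\gamma F\simeq\colim\gamma G$. So it suffices to show that $\gamma$ preserves the colimit of $G$.

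The map from the constant chain $F_0$ to $F$ is a projective cofibration, and hence so is its composite with $F\to G$. This implies that the latching maps $\colim_{\beta<\alpha}G_\beta\to G_\alpha$ are cofibrations for $0<\alpha<\lambda$. All transition maps of $G$ are weak equivalences. By induction on $\alpha$, the latching maps are trivial cofibrations, and so is $G_0\to\colim G$. As $\colim\gamma G\simeq\gamma G_0$, this proves (1).

(2) If $F\to\sh F$ is always a local equivalence, then $\gamma$ preserves the colimit of every chain. So weak equivalences are closed under colimits of chains, and hence under filtered colimits \cite[Corollary 1.7]{AR}.
\end{proof}

\subsection{The Descent Condition}

We construct a single finitary model category which detects left exactness. An algebraic Kan complex is a simplicial set with a chosen filler for each horn. By \cite{Ni}, these form a combinatorial model category in which every object is fibrant. The forgetful functor to $\sSet$ preserves filtered colimits, creates weak equivalences and fibrations, and is a right Quillen equivalence.

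Let $\cA$ be the category of diagrams $(A_0,A_1,A_2;B)$ consisting of three maps $A_k\to B$ of algebraic Kan complexes, with the projective model structure. Define
$$U:\cA\to\sSet\times\sSet,\qquad U(A_0,A_1,A_2;B)=\bigl(A_0,\ A_1\times_BB^{\Delta^1}\times_BA_2\bigr).$$
This functor preserves limits and filtered colimits, so it has a left adjoint $\Phi$. It preserves fibrations and trivial fibrations. Since all objects are fibrant, it preserves all weak equivalences. So (F5) gives a second model structure on the same category, with weak equivalences and fibrations created by $U$. Call it $\cM_0$. It is finitary, because $U$ preserves filtered colimits.

On the $\infty$-category $\cA_\infty$ of diagrams of spaces, $U$ induces $(A_0,A_1\times_BA_2)$. Taking left adjoints, $\Phi(K,Z)$ is objectwise equivalent to $(K,Z,Z;K\amalg Z)$. The unit $(K,Z)\to U\Phi(K,Z)$ is a weak equivalence, since $Z\times_{K\amalg Z}Z\simeq Z$. Thus $U:\cM_0\to\sSet\times\sSet$ is a Quillen equivalence. In particular, a map $f$ of $P(\cC,\cM_0)$ is a $\tau$-equivalence if and only if both components of $Uf$ are.

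\begin{proof}[Proof of Theorem \ref{lex}]
Theorem \ref{presheaves} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Suppose that $P(\cC,\cM_0)_\tau$ exists. We first prove:
\begin{itemize}
\item[$(*)$] If $K\to L$ is a $\tau$-equivalence in $\cP(\cC)$ and $A_1\to K\leftarrow A_2$ are any maps, then $A_1\times_KA_2\to A_1\times_LA_2$ is a $\tau$-equivalence.
\end{itemize}
Represent $K\to L$ by a projective cofibration between projectively cofibrant simplicial presheaves. Then $j:\Phi(K,\emptyset)\to\Phi(L,\emptyset)$ is a trivial cofibration in $P(\cC,\cM_0)_\tau$. It is also a cofibration between cofibrant objects in the projective structure on $P(\cC,\cA)$. In that structure, represent the evident map $(K,\emptyset,\emptyset;K)\to(K,A_1,A_2;K)$ by a cofibration $\Phi(K,\emptyset)\to F$. The pushout $F\to F'$ of $j$ is a homotopy pushout in $P(\cC,\cA)$, so $F'\simeq(L,A_1,A_2;L)$. On the other hand $F\to F'$ is a trivial cofibration in $P(\cC,\cM_0)_\tau$. The second component of $UF\to UF'$ gives $(*)$.

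We now work in $\cP(\cC)$ and show that every base change of a $\tau$-equivalence $K\to L$ is a $\tau$-equivalence. Colimits are universal, so for any map it suffices to check base changes to representables $Y$.

If $Y\to L$ lifts to $K$, apply $(*)$ with $A_1=Y$ and $A_2=K$. Then $Y\to Y\times_LK$ is a $\tau$-equivalence, and hence so is the projection $Y\times_LK\to Y$.

Let $V\subset L$ be the image of $K$, so that $V(X)$ is the union of the components of $L(X)$ hit by $K(X)$. Every map $Y\to V$ lifts to $K$, and $Y\times_VK=Y\times_LK$. So $K\to V$ and all its base changes are $\tau$-equivalences. It follows that $V\to L$ is a $\tau$-equivalence, and therefore so is the fold map $L\amalg_VL\to L$.

Given any $Y\to L$, apply $(*)$ to the fold map, with $A_1=Y$ mapping to the first copy of $L$ and $A_2$ the second copy. The two copies intersect in $V$, so $Y\times_LV\to Y$ is a $\tau$-equivalence. Composing with the base change $Y\times_LK\to Y\times_LV$ of $K\to V$ finishes the proof.
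\end{proof}

For instance, the $S^2$-nullification used in \cite{Hol} is not left exact, so $\cM_0$ has no $S^2$-nullification as a model category.

\subsection{Sheaves of Topological Spaces}

The $\Delta$-generated spaces form a locally presentable category \cite{FR}, closed under colimits in all spaces. It has a model structure with the usual weak equivalences and generating cofibrations \cite{Ha}, and so it is left proper.

\begin{proof}[Proof of Theorem \ref{top}]
Let $X=\N\cup\{\infty\}$ be Appert's space. The points of $\N$ are isolated, and the neighborhoods of $\infty$ are the complements of the subsets of $\N$ of density zero. Let $A(U)$ be the group of continuous functions $U\to\Z$, required to vanish at $\infty$ when $\infty\in U$. Thus $A(X)$ consists of the functions on $\N$ whose support has density zero.

Every open cover of an open set is refined by a partition into open sets, so all $A$-torsors are trivial. Hence the presheaf of one-object groupoids $U\mapsto BA(U)$ is a stack.

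Suppose that a presheaf of spaces $F$ is connected to $|BA|$ by objectwise weak equivalences, and that the continuous paths $U\mapsto\Hom([0,1],F(U))$ form a sheaf of sets. The latter holds for a sheaf with values in any full subcategory containing $[0,1]$. The points of $F$, being a retract of the paths, then form a sheaf as well. Each $F(U)$ is path connected, and $H_1(F(-))\cong A$ as presheaves.

Choose $x\in F(X)$, and write $x$ also for its restrictions. Put $I_n=[1-2^{-n},1-2^{-n-1}]$. For each $n\in\N$ choose a loop $w_n:[0,1]\to F(\{n\})$ which is nonzero in homology and is equal to $x$ except strictly between the endpoints of $I_n$.

If $S\subset\N$ has density zero, then $X$ is partitioned by the open sets $X\setminus S$ and $\{n\}$, $n\in S$. So there is a continuous path $v_S$ in $F(X)$ which restricts to $w_n$ for $n\in S$ and to the constant path $x$ on $X\setminus S$. Comparing restrictions gives
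$$v_S(1)=x,\qquad v_S(t)=v_{\{n\}}(t)\quad\text{for } n\in S,\ t\in I_n.$$
Define $w:[0,1]\to F(X)$ by $w(t)=v_{\{n\}}(t)$ for $t\in I_n$ and $w(1)=x$. It takes the value $x$ at the endpoints of each $I_n$, and is continuous on $[0,1)$.

Suppose $w$ were not continuous at $1$. There would be a neighborhood $O$ of $x$ and, for infinitely many $n$, points $t_n\in I_n$ with $w(t_n)\notin O$. Among these $n$ choose an infinite set $S$ of density zero. Then $v_S(t_n)\notin O$ for all $n\in S$, contradicting the continuity of $v_S$ at $1$.

So $w$ is a loop in $F(X)$, and it restricts to $w_n$ on $\{n\}$ for every $n$. Its class in $H_1(F(X))\cong A(X)$ has support $\N$. This is a contradiction.

Finally, if $(\sh,i)$ were a Quillen equivalence for $\Delta$-generated spaces, then $|BA|$ would be locally equivalent to $iF$ for some fibrant sheaf $F$. Both are stacks, so they would be objectwise weakly equivalent.
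\end{proof}

\subsection{The Sheafification of a Stack}

\begin{proof}[Proof of Theorem \ref{dimone}]
(1)$\Rightarrow$(2). Let $\cC$ be the square poset $W<U,V<X$, whose only nonmaximal covering sieve is the one generated by $\{U\to X,V\to X\}$. A stack is a homotopy pullback square of fibrant objects. Sheafification replaces $F(X)$ by $F(U)\times_{F(W)}F(V)$.

Let $D=\Delta^2/\Lambda^2_1$, and let $\Delta^1\to D$ be the remaining edge. Then $D$ is contractible, while $D\amalg_{\Delta^1}\Delta^0=S^2$. For fibrant $Z\in\cM$, use (F2) to define a presheaf
$$F(X)=Z^{\Delta^0},\quad F(U)=Z^D,\quad F(V)=Z^{\Delta^0},\quad F(W)=Z^{\Delta^1}.$$
Its values are fibrant and all its maps are weak equivalences, so it is a stack. We have $(\sh F)(X)=Z^{S^2}$. If $\sh F$ is a stack, then $Z^{S^2}\to Z^{\Delta^0}$ is a weak equivalence. So for every $n\in\cN$ the double loop spaces of $\Map(n,Z)$ are contractible at all base points. That is, $\Map(n,Z)$ is a $1$-type.

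(2)$\Rightarrow$(1). We first recall why $F\to\sh F$ is an objectwise equivalence when $F$ is a stack of groupoids. By Corollary \ref{strict} there is an objectwise equivalence $F\to G$ with $G$ a sheaf. Being objectwise fully faithful is a pullback condition on the presheaves of objects and morphisms, so sheafification preserves it. Thus $\sh F\to G$ is objectwise fully faithful. It is objectwise essentially surjective because $F\to G$ is. The assertion follows by two-out-of-three.

By \cite[A.3.7.6]{HTT} and \cite{Du}, $\cN$ is an accessible localization of $\cP(I)$ for an ordinary small category $I$. The values of a local presheaf are mapping spaces in $\cN$, hence $1$-types. So $\cN$ is presented by the left Bousfield localization $\cM$, at a set of maps, of the left proper projective structure on $P(I,\Gr)$. By Lemma \ref{finitary}(2), $\cM$ is finitary.

Homotopy limits of fibrant objects of $\cM$ are computed separately at each $a\in I$. So $F\in P(\cC,\cM)$ is a stack if and only if each $F(X)$ is local and each $F(-)(a)$ is a stack of groupoids. Sheafification is also computed separately at each $a$. For a stack $F$, each $F(X)(a)\to(\sh F)(X)(a)$ is therefore an equivalence of groupoids, and both conditions pass to $\sh F$.
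\end{proof}

\appendix

\section{Pushouts in $P(\cC,\cM)$}

Here we prove the result used in Theorem \ref{presheaves}.

\begin{prop}\label{pushout}
Let $\tau$ be left exact, $\cM$ weakly finitary, and $\Phi:\sSet\to\cM$ a left Quillen functor. Let $K\to L$ be a monomorphism of simplicial presheaves which is a $\tau$-equivalence. For every map $\Phi K\to F$ in $P(\cC,\cM)$, the map
$$F\longrightarrow F\amalg_{\Phi K}\Phi L$$
is a $\tau$-equivalence.
\end{prop}

Since $F$ is arbitrary, this pushout need not be a homotopy pushout. We show instead that, as a functor of $L$, it is assembled by homotopy colimits from finite homotopy limits.

\begin{proof}
Let $\cE$ be the category of pairs $(X,T)$, where $X\in\cC$ and $T$ is a simplicial set equipped with a monomorphism $K(X)\to T$. A morphism $(Y,T)\to(X,T')$ consists of a map $f:X\to Y$ and a map $g:T\to T'$ extending $f^*:K(Y)\to K(X)$. Let $\cE_0$ be the full subcategory of those $(X,T)$ in which $T$ has finitely many nondegenerate simplices outside $K(X)$. It is essentially small. Define
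$$\Theta:\cE\to\cM,\qquad\Theta(X,T)=F(X)\amalg_{\Phi K(X)}\Phi T.$$
For fixed $X$, this functor preserves colimits of chains. It takes monomorphisms to cofibrations, and monomorphisms which are weak equivalences to trivial cofibrations.

\medskip\noindent
{\bf Step 1.} \emph{The functor $\gamma\Theta:\cE\to\cM_\infty$ is left Kan extended from $\cE_0$.}

Fix $(X,T)$. Let $\Fin(T)$ be the poset of simplicial sets $K(X)\subset T'\subset T$ with $(X,T')\in\cE_0$. The inclusion $\Fin(T)\to\cE_0/(X,T)$ has a left adjoint, sending $(f,g)$ to $K(X)\cup\operatorname{im}(g)$. So it is cofinal, and we must show that
$$\colim_{T'\in\Fin(T)}\gamma\Theta(X,T')\longrightarrow\gamma\Theta(X,T)$$
is an equivalence.

We use induction on the cardinality $\lambda$ of the set of nondegenerate simplices of $T$ outside $K(X)$. If $\lambda$ is finite, then $T$ is terminal in $\Fin(T)$. Otherwise index these simplices by the ordinals less than $\lambda$, and let $T_\alpha$ be generated by $K(X)$ and the simplices of index less than $\alpha$. The $T_\alpha$, $\alpha<\lambda$, form a continuous chain with union $T$, and the inductive hypothesis applies to each of them. The poset $\Fin(T)$ is the increasing union of the $\Fin(T_\alpha)$. So the source of our map is $\colim_{\alpha<\lambda}\gamma\Theta(X,T_\alpha)$. This is $\gamma\Theta(X,T)$, because $\cM$ is weakly finitary.

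\medskip\noindent
{\bf Step 2.} \emph{Evaluation on simplicial presheaves.}

A monomorphism of simplicial presheaves $K\to Q$ defines a functor $\sigma_Q:\cC^{\op}\to\cE$ by $X\mapsto(X,Q(X))$. Via the constant maps, $[k]\mapsto Q^{\Delta^k}$ is a simplicial object in presheaves containing $K$. For any functor $D:\cE\to\cM_\infty$ put
$$D\langle Q\rangle=\colim_{[k]\in\Delta^{\op}}D\circ\sigma_{Q^{\Delta^k}}\ \in\cP(\cC,\cM_\infty).$$
This is functorial in $Q$ and preserves colimits in $D$. Each $Q\to Q^{\Delta^k}$ is a monomorphism and an objectwise homotopy equivalence, so $\Theta$ takes it to an objectwise weak equivalence. Hence, naturally in $Q$,
\begin{equation}\label{evaluate}
(\gamma\Theta)\langle Q\rangle\simeq\gamma(F\amalg_{\Phi K}\Phi Q).
\end{equation}

\medskip\noindent
{\bf Step 3.} \emph{Let $Q\to Q'$ be a $\tau$-equivalence under $K$ between presheaves of Kan complexes containing $K$. If $D$ is left Kan extended from $\cE_0$, then $D\langle Q\rangle\to D\langle Q'\rangle$ is a $\tau$-equivalence.}

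The functors $\Hom(e,-)\tens m$, with $e\in\cE_0$ and $m\in\cM_\infty$, generate $\Fun(\cE_0,\cM_\infty)$ under colimits. Left Kan extension preserves colimits, and takes these functors to the functors on $\cE$ given by the same formula. Since $\tau$-equivalences are closed under colimits, we may assume that $D=\Hom_\cE((Y,T),-)\tens m$ with $(Y,T)\in\cE_0$.

Let $B\subset T$ be generated by the nondegenerate simplices outside $K(Y)$, and let $A=B\cap K(Y)$. Then $A\subset B$ are finite simplicial sets and $T=K(Y)\amalg_AB$. The map $A\to K(Y)\to Q(Y)$ corresponds to a map of simplicial presheaves $Y\to Q^A$. By the definition of $\cE$, the set
$$\Hom_\cE\bigl((Y,T),(X,Q(X)^{\Delta^k})\bigr)$$
is the set of $k$-simplices of $(Y\times_{Q^A}Q^B)(X)$, naturally in $X$, $[k]$ and $Q$. Therefore
$$D\langle Q\rangle\simeq(Y\times_{Q^A}Q^B)\tens m.$$
As $Q$ takes values in Kan complexes, $Q^A$ and $Q^B$ are finite homotopy limits of copies of $Q$. The map $Q^B\to Q^A$ is an objectwise fibration, so the pullback is a homotopy pullback. The same holds for $Q'$. Since $\tau$ is left exact,
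$$Y\times_{Q^A}Q^B\longrightarrow Y\times_{(Q')^A}(Q')^B$$
is a $\tau$-equivalence. It remains one after tensoring with $m$, which proves Step 3.

\medskip
Finally, apply Step 3 to $D=\gamma\Theta$ and the map $\Ex^\infty K\to\Ex^\infty L$. By \eqref{evaluate},
$$F\amalg_{\Phi K}\Phi\Ex^\infty K\longrightarrow F\amalg_{\Phi K}\Phi\Ex^\infty L$$
is a $\tau$-equivalence. Its source and target receive compatible objectwise trivial cofibrations from $F$ and from $F\amalg_{\Phi K}\Phi L$ respectively. The proposition follows by two-out-of-three.
\end{proof}

\end{document}
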